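\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\bar\theta}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\begin{abstract}
Lam expressed the Cho--Matsumoto and Kita--Yoshida intersection forms of a hyperplane arrangement as sums over flags of flats, by local calculations on a wonderful compactification. We give a short proof of both formulae, under the same hypotheses, without blowing up and without constructing a regularization. Cauchy's formula shows that the de Rham intersection numbers solve a linear system with the matrix of Schechtman--Varchenko. A rotation of the real locus shows that the Betti intersection numbers solve a linear system with the matrix of Varchenko. The flags appear when these matrices are inverted by induction on rank.
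\end{abstract}
\title{Twisted intersection forms without blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $U\subset\PP^d$ be the complement of finitely many hyperplanes $\{f_e=0\}$. Integrals of the multivalued function $\varphi=\prod_e f_e^{a_e}$ are pairings between the twisted homology and the twisted cohomology of $U$. For nonresonant exponents, Kohno \cite{Koh} showed that each twisted class has a compactly supported representative, called its \emph{regularization}. Esnault--Schechtman--Viehweg \cite{ESV} and Schechtman--Terao--Varchenko \cite{STV} showed that the cohomology is computed by logarithmic forms.

Regularization makes it possible to intersect two classes. The resulting forms were introduced by Kita and Yoshida \cite{KY} in homology and by Cho and Matsumoto \cite{CM} in cohomology, and were evaluated for a number of special arrangements. Lam \cite[Theorem 2.4]{Lam} found closed formulae valid for all arrangements. Eberhardt and Mautner \cite{EM} have since used this theorem to prove Lam's determinant conjecture for real arrangements.

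Lam's proof takes place on the maximal wonderful compactification of $U$ \cite{DP}. In cohomology, it applies Matsumoto's normal crossing formula \cite{Mat} at each boundary vertex. In homology, it uses the face structure of blown-up chambers \cite{BEPV}, glues local regularizations, displaces one cycle along a vector field, and tracks orientations through the blowups. Separate arguments show that the de Rham formula descends to cohomology and that the apparent poles at disconnected flats cancel \cite[Theorem 7.7 and Section 10.6]{Lam}.

The purpose of this note is to prove the theorem without any of these steps. Regularization is the inverse of the map which forgets supports, and that map is much easier to describe. We prove two identities satisfied by \emph{every} compactly supported twisted cocycle, and apply them to a regularization of which we know only the existence. The rest is linear algebra.

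\section{Main results}
Let $f_e$, $e\in E$, be pairwise nonproportional linear forms spanning $(\C^r)^*$, where $r=d+1\geq2$. Let $U\subset\PP^d$ be the complement of their zero sets, and fix $0\in E$. Flats of the matroid of the $f_e$ are regarded as subsets of $E$. A nonempty flat is \emph{connected} if it cannot be partitioned into two nonempty flats whose ranks add up to its rank. For $I\subseteq E$ put
\[
a_I=\sum_{e\in I}a_e,\qquad a^I=\prod_{e\in I}a_e,\qquad b_I=\prod_{e\in I}b_e.
\]

\subsection{Combinatorial intersection forms}
In this subsection $\ba=(a_e)$ and $\bb=(b_e)$ are indeterminates.

The Orlik--Solomon algebra $A=\bigoplus_k A^k$ is the $\C$-algebra of differential forms generated by $\theta_e=\dd f_e/f_e$. Let $\partial$ be its graded derivation with $\partial\theta_e=1$. The subalgebra $\bar A=\ker\partial$ is generated by $\bt_e=\theta_e-\theta_0$ and consists of forms on $U$. We write $\theta_I$ and $\bt_I$ for products over $I$, taken in a fixed order.

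Let $F_\bullet=(\emptyset=F_0\subset F_1\subset\cdots\subset F_k)$ be a \emph{saturated flag} of flats, meaning that $\rk F_j=j$. The residue $\Res_{F_\bullet}\colon A^k\to\C$ equals $1$ on $\theta_{e_k}\wedge\cdots\wedge\theta_{e_1}$ if $e_j\in F_j\setminus F_{j-1}$ for all $j$. It vanishes on monomials that cannot be reordered in this way. Lam's de Rham form on $\bar A^d$ is
\begin{equation}\label{eq:dR}
\ip{x,y}^{\rm dR}=\sum_{F_\bullet}\frac{\Res_{F_\bullet}(x)\Res_{F_\bullet}(y)}{a_{F_1}\cdots a_{F_d}},
\end{equation}
where $F_\bullet$ runs over saturated flags of length $d$. Its pullback by $\partial\colon A^r\to\bar A^d$ is the form in \cite[Definition 5.6]{Lam}.

Suppose now that the $f_e$ are real. A \emph{tope} is a chamber of the arrangement in $\R^r$, identified with its sign vector. Let $\sep(P,Q)\subseteq E$ be the set on which the signs of $P$ and $Q$ differ. Each face of the closed cone $\overline P$ is labeled by the flat of those $e$ for which $f_e$ vanishes on it. These flats form the face lattice $L(P)$. Let $\Delta(P)$ be the set of chains in $L(P)\setminus\{\emptyset,E\}$, including the empty chain. For $G_\bullet\in\Delta(P)$, let $P_{G_\bullet}$ be the tope obtained from $P$ by reversing the signs on each $G\in G_\bullet$ in turn. In the vector space with basis $[Q]$ indexed by topes, set
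\begin{equation}\label{eq:K}
K_P=\sum_{F_\bullet\in\Delta(P)}\ \sum_{G_\bullet\subseteq F_\bullet}
\frac{\prod_{G\in G_\bullet}(-1)^{\rk G}\,b_G}{\prod_{F\in F_\bullet}(b_F^2-1)}\,[P_{G_\bullet}],
\end{equation}
and let $K_P(Q)$ be the coefficient of $[Q]$. Lam's Betti form \cite[Definition 8.2]{Lam} is
\begin{equation}\label{eq:B}
\ip{P,Q}_B=K_P(Q)+(-1)^rK_P(-Q).
\end{equation}

\subsection{Twisted intersection forms}
Now let the $a_e$ be complex numbers with $a_E=0$, and let $b_e=\exp(-\pi i a_e)$. Every $\bb$ with $b_E=1$ arises in this way. The nonresonance hypothesis is
\begin{equation}\label{eq:Mon}
a_F\notin\Z\quad\text{for every connected flat }F\neq E.
\end{equation}
Put $\omega=\sum_e a_e\theta_e$. The operators $\nabla=\dd+\omega\wedge$ and $\nabla^\vee=\dd-\omega\wedge$ act on smooth forms on $U$. Their local systems of flat sections, $\cL$ and $\cL^\vee$, are spanned by the branches of $\varphi^{-1}$ and of $\varphi$. We orient $U$ by $\dd s_1\cdots\dd s_d\,\dd t_1\cdots\dd t_d$, where $z_j=s_j+it_j$ are holomorphic coordinates. This is $(-1)^{d(d-1)/2}$ times the usual complex orientation.

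Under \eqref{eq:Mon}, the natural maps $H^d_c(U,\nabla)\to H^d(U,\nabla)$ and $H_d(U,\cL)\to H_d^{\rm lf}(U,\cL)$ are isomorphisms; see Lemma~\ref{lem:reg}. Their inverses are denoted $\reg$. By \cite{ESV,STV}, the inclusion of logarithmic forms also induces an isomorphism
\begin{equation}\label{eq:ESV}
\bar A^d/(\omega\wedge\bar A^{d-1})\ \cong\ H^d(U,\nabla),
\end{equation}
and likewise for $\nabla^\vee$. The Cho--Matsumoto form is therefore given by the numbers
\[
\ip{x,y}^\nabla=\frac1{(2\pi i)^d}\int_U\reg(x)\wedge y,\qquad x,y\in\bar A^d.
\]

For a real arrangement, a tope $P$ projects to a chamber of $U(\R)$, which we orient as the subset $P\cap S^d$ of the unit sphere. Thus $P$ and $-P$ give the same chamber, with orientations differing by $(-1)^r$. The topes positive on $f_0$ all carry the orientation of the chart $f_0=1$. The \emph{standard loading} of $P$ is $\varphi_P=\prod_e|f_e|^{a_e}$, and the Kita--Yoshida form is the intersection number
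\[
\ip{Q,P}_{\cL}=[Q\otimes\varphi_Q]\cdot\reg[P\otimes\varphi_P^{-1}].
\]

\begin{theorem}[{Lam \cite[Theorems 2.4, 12.9 and 12.12]{Lam}}]\label{thm:main}
Assume $a_E=0$ and \eqref{eq:Mon}.
\begin{enumerate}
\item For all $x,y\in\bar A^d$, the rational function $\ip{x,y}^{\rm dR}$ is regular at $\ba$, with value $\ip{x,y}^\nabla$.
\item Suppose that the arrangement is real. For all topes $P,Q$, bounded or not, the rational function $\ip{Q,P}_B$ is regular at $\bb$, with value $\ip{Q,P}_{\cL}$.
\end{enumerate}
\end{theorem}

Regularity needs proof, since \eqref{eq:Mon} allows denominators in \eqref{eq:dR} and \eqref{eq:K} to vanish at disconnected flats.

\begin{remark}
Changing the orientation of $U$, or the order of the two factors, multiplies either pairing by a sign depending only on $d$. In \cite{Lam} the orientation of $U$ is left implicit and $\reg(x)$ is written on the right. We have chosen the conventions for which the closed formulae hold with no further sign.
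\end{remark}

\subsection{The two linear systems}
The proofs of (1) and (2) run in parallel.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & de Rham & Betti\\
\hline
matrix & $S=\sum_I a^I\,\theta_I\otimes\theta_I$ & $V=(b_{\sep(P,Q)})$\\
\hline
geometric origin & Cauchy's formula (Proposition \ref{prop:cauchy}) & a rotation (Proposition \ref{prop:rotate})\\
\hline
inverse & Proposition \ref{prop:S} & Proposition \ref{prop:V}\\
\hline
\end{tabular}
\end{center}

\begin{example}
Remove two points, labeled $1$ and $2$, from the affine line. Let $P',P,P''$ be the three intervals from left to right. The rotation gives
\[
\begin{bmatrix}1&b_1&b_1b_2\\ b_1&1&b_2\\ b_1b_2&b_2&1\end{bmatrix}
\begin{bmatrix}\ip{P',P}_{\cL}\\ \ip{P,P}_{\cL}\\ \ip{P'',P}_{\cL}\end{bmatrix}
=\begin{bmatrix}0\\-1\\0\end{bmatrix}.
\]
The solution consists of the familiar numbers
\[
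-\frac{b_1}{b_1^2-1},\qquad 1+\frac1{b_1^2-1}+\frac1{b_2^2-1},\qquad -\frac{b_2}{b_2^2-1}.
\]
\end{example}

\subsection{Relation to earlier work}
The map $S$ and the flag formula for its inverse are due to Schechtman and Varchenko \cite{SV}; the projective case is studied by Falk and Varchenko \cite{FV}. The matrix $V$ is Varchenko's \cite{V93}. Lam relates both matrices to the combinatorial forms, separately from the proof of Theorem~\ref{thm:main}. Our induction for $V$ is in the manner of Aguiar and Mahajan \cite[Chapters 7 and 8]{AM}. Thus the results of Part~1 are essentially known, and we include their short proofs to keep the argument complete.

Proposition~\ref{prop:cauchy} says that $S$ represents the class of the diagonal. This is a theorem of Belkale, Brosnan and Mukhopadhyay \cite{BBM}, who prove a more general statement using \v Cech cocycles and resolution of singularities. Its connection with the de Rham pairing is noted in \cite[Remark 2.14]{Lam}. The proof below uses divided differences, a device familiar from Bezoutians and the Cauchy--Weil formula.

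The role of $V$ in comparing twisted homologies with different supports goes back to Varchenko \cite{V95} and to Finkelberg and Schechtman \cite{FS}, whose duality theorem also uses a rotation through $\pi/2$. Matuzas \cite[Theorem 5.2]{Mz} uses a Stokes argument close to Proposition~\ref{prop:rotate} to find a null vector of $V$.

Our contribution is the elementary proof of Proposition~\ref{prop:cauchy} and the deduction of Theorem~\ref{thm:main} from the two identities. No result of \cite{Lam} is used. Apart from textbook material we quote only \eqref{eq:ESV}, which already enters the formulation of Lam's theorem. Remark~\ref{rem:ESV} shows that it too follows from our argument.

\part{Combinatorics}

\section{The de Rham cohomology intersection form}
We use two standard facts about $A$; see \cite[Chapter 3]{OT}. First, $A=\bigoplus_F A_F$, where $F$ runs over flats and $A_F$ is spanned by the $\theta_I$ with $I$ a basis of $F$. Second, $A_F=A_{F'}\otimes A_{F''}$ if $F=F'\sqcup F''$ and the ranks add. Write $x_F$ for the component of $x$ in $A_F$. Evaluating on monomials gives
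\begin{equation}\label{eq:res}
\Res_{F_1,\dots,F_k}(x)=\Res_{F_1,\dots,F_{k-1}}(\partial x_{F_k}).
\end{equation}

In this section the $a_e$ are complex numbers or indeterminates, with no condition on $a_E$; we extend scalars as needed. Define
\[
S\colon(A^k)^*\to A^k,\qquad S\lambda=\sum_{|I|=k}a^I\lambda(\theta_I)\,\theta_I.
\]
This map is symmetric, and it is a direct sum of maps $S_F\colon A_F^*\to A_F$. For $\mu\in(A^{k-1})^*$ we have
\begin{equation}\label{eq:chain}
S(\mu\circ\partial)=\sum_{|J|=k-1}\ \sum_{e\notin J}a_ea^J\mu(\theta_J)\,\theta_e\wedge\theta_J=\omega\wedge S\mu.
\end{equation}

\begin{proposition}\label{prop:S}
Suppose that $a_F\neq0$ for all connected flats $F\neq E$. Then $S$ is invertible in degrees $k\leq d$. The nondegenerate symmetric form $C(x,y)=(S^{-1}x)(y)$ satisfies
\begin{equation}\label{eq:adjoint}
C(\omega\wedge\xi,y)=C(\xi,\partial y),\qquad \xi\in A^{k-1},\ y\in A^k.
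\end{equation}
For $x,y\in A^d$, the rational function \eqref{eq:dR} is regular at $\ba$, with value $C(x,y)$.
\end{proposition}

\begin{proof}
We show by induction on rank that $S_F$ is invertible for $F\neq E$. This is clear for $F=\emptyset$. If $F$ is disconnected, then $S_F=S_{F'}\otimes S_{F''}$ for two smaller flats.

For any nonempty flat $F\neq E$, put $\omega_F=\sum_{e\in F}a_e\theta_e$ and take $x\in A_F$. We have $\omega_F\wedge x=0$, and applying $\partial$ gives $\omega_F\wedge\partial x=a_Fx$. By induction $\partial x=S\mu$ in the subarrangement indexed by $F$. Equation \eqref{eq:chain} for that subarrangement reads
\begin{equation}\label{eq:step}
S_F(\mu\circ\partial)=a_F\,x.
\end{equation}
If $F$ is connected, then $a_F\neq0$, so $S_F$ is onto. This completes the induction. Equation \eqref{eq:adjoint} is \eqref{eq:chain} with $\xi=S\mu$.

For indeterminate $\ba$, equation \eqref{eq:step} gives, in degree $k\geq1$,
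\[
C(x,y)=\sum_{\rk F=k}\frac{C(\partial x_F,\partial y_F)}{a_F}.
\]
Iterating and using \eqref{eq:res}, we obtain \eqref{eq:dR}. Since $S$ is polynomial in $\ba$, its inverse is regular wherever $S$ is invertible.
\end{proof}

\section{The Betti homology intersection form}
In this section the arrangement is real, of any rank $r\geq1$. The $b_e$ are indeterminates or arbitrary complex numbers, possibly zero.

\subsection{An Euler characteristic}
The following is a form of Sommerville's relation for polyhedral cones \cite{Som}.

\begin{lemma}\label{lem:euler}
For topes $P$ and $R$, we have
\[
\sum_{\substack{F\in L(P)\\ F\cap\sep(P,R)=\emptyset}}(-1)^{\rk F}=\delta_{R,-P}.
\]
\end{lemma}

\begin{proof}
If $R=-P$, only $F=\emptyset$ occurs. Otherwise, change signs so that all $f_e$ are positive on $P$. The relatively open faces occurring in the sum partition the set
\[
Z=\{f_e>0\text{ for }e\in\sep(P,R),\quad f_e\geq0\text{ for }e\notin\sep(P,R)\}.
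\]
So the sum is $(-1)^r\chi_c(Z)$, where $\chi_c$ is the compactly supported Euler characteristic. Fix $v\in R$. On a line with direction $v$, the strict inequalities are upper bounds and the weak ones are lower bounds. There is at least one weak inequality. The line therefore meets $Z$ in the empty set or in an interval $[\alpha,\beta)$ with $\beta\leq\infty$. Both have $\chi_c=0$, and projecting along $v$ gives $\chi_c(Z)=0$.
\end{proof}

\subsection{Inverting Varchenko's matrix}
Let $V$ be the matrix indexed by topes with entries $V(Q,R)=b_{\sep(Q,R)}$. For a flat $F$, let $V_F$ be the same matrix for the subarrangement indexed by $F$, which we make essential by passing to a quotient of $\R^r$.

Let $F\in L(P)$. Near a relative interior point of this face, the arrangement coincides with the subarrangement $F$. Hence restriction identifies the topes $Q$ satisfying $\sep(P,Q)\subseteq F$ with the topes of the subarrangement, and $L(P|_F)=\{F'\in L(P)\mid F'\subseteq F\}$. On the span of these topes we have the operator $V_F$, and also the operator
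\[
T_F[Q]=(-1)^{\rk F}\,b_F\,[Q\text{ with the signs on $F$ reversed}].
\]
The two commute, and $T_F^2=b_F^2$.

\begin{proposition}\label{prop:V}\
\begin{enumerate}
\item If $b_G^2\neq1$ for all connected flats $G\subseteq F$, then $V_F$ is invertible.
\item If $b_G^2\neq1$ for all connected flats $G\neq E$, then $K_P$ is regular at $\bb$, and
\begin{equation}\label{eq:VK}
VK_P=(-1)^{r-1}[P]+b_E[-P].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $V_F$ is invertible for every flat $F\neq E$. For $F\in L(P)\setminus\{E\}$ put $W_F=(-1)^{\rk F}V_F^{-1}[P]$. If $\sep(P,Q)\subseteq F$ and $R$ is any tope, then
\[
V(R,Q)=b_{\sep(P,R)\setminus F}\;V_F(R|_F,Q|_F).
\]
So the coefficient of $[R]$ in $VW_F$ is $(-1)^{\rk F}b_{\sep(P,R)}$ if $F\cap\sep(P,R)=\emptyset$, and zero otherwise. Sum over $F$ and apply Lemma~\ref{lem:euler}, in which the term $F=E$ occurs only for $R=P$. We get
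\begin{equation}\label{eq:VW}
V\sum_{F\in L(P)\setminus\{E\}}W_F=b_E[-P]-(-1)^r[P]=(-1)^r(T_E-1)[P].
\end{equation}

We prove (1) by induction on rank, starting from $V_\emptyset=1$. We may assume $F=E$. If $E$ is disconnected, then $V$ is the tensor product of two smaller Varchenko matrices. If $E$ is connected, then $T_E-1$ is invertible and commutes with $V$. By \eqref{eq:VW}, every $[P]$ then lies in the image of $V$.

For (2), take $\bb$ indeterminate. We have $W_\emptyset=[P]$. For $F\neq\emptyset$, equation \eqref{eq:VW} for the subarrangement $F$ gives
\[
W_F=(T_F-1)^{-1}\sum_{F'\in L(P),\ F'\subsetneq F}W_{F'},\qquad\text{where}\quad (T_F-1)^{-1}=\frac{1+T_F}{b_F^2-1}.
\]
Iterating and expanding the numerators, we find
\[
\sum_{F\in L(P)\setminus\{E\}}W_F=\sum_{(F_1\subset\cdots\subset F_k)\in\Delta(P)}\frac{1+T_{F_k}}{b_{F_k}^2-1}\cdots\frac{1+T_{F_1}}{b_{F_1}^2-1}\,[P]=K_P.
\]
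By (1), the left side is regular at the stated values of $\bb$. Now \eqref{eq:VK} is \eqref{eq:VW}.
\end{proof}

As a by-product we obtain \cite[Theorem 9.2]{Lam} for real arrangements.

\begin{corollary}\label{cor:sym}
Let $P,Q,R$ range over the topes on which $f_0$ is positive. Then
\[
\sum_Q\ip{P,Q}_B\,\bigl(b_{\sep(Q,R)}+(-1)^rb_{E\setminus\sep(Q,R)}\bigr)=(-1)^{r-1}(1-b_E)\,\delta_{P,R}.
\]
In particular, $\ip{\cdot,\cdot}_B$ is symmetric.
\end{corollary}

\begin{proof}
In \eqref{eq:VK}, add the coefficient of $[R]$ to $(-1)^r$ times that of $[-R]$. For indeterminate $\bb$, this shows that $\ip{\cdot,\cdot}_B$ is a multiple of the inverse of a symmetric matrix. Symmetry extends to all topes, since negating either argument of \eqref{eq:B} multiplies it by $(-1)^r$.
\end{proof}

\part{Geometry}

\section{Twisted (co)homology}
From now on $a_E=0$ and $b_e=\exp(-\pi ia_e)$. We use Poincar\'e duality in two forms. First, integration is a perfect pairing between $H^k(U,\nabla)$ and $H^{2d-k}_c(U,\nabla^\vee)$. Second, the map $H_d(U,\cL)\to H^{\rm lf}_d(U,\cL)$ is identified with $H^d_c(U,\nabla)\to H^d(U,\nabla)$. A cycle $\gamma$ corresponds to a form $\tau$ such that $\gamma^\vee\cdot\gamma=\int_{\gamma^\vee}\tau$ for $\cL^\vee$-cycles $\gamma^\vee$, whenever one of the two cycles is compact.

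We need the existence of regularizations with some control on supports. For $X=\PP^d$ the next lemma is Kohno's theorem. The proof is standard; compare \cite[Lemma 3]{CDO}.

\begin{lemma}\label{lem:reg}
Assume \eqref{eq:Mon}, and let $X\subseteq\PP^d$ be open. Consider smooth forms on $U\cap X$, with differential $\nabla$. The inclusion of the compactly supported forms into the forms whose support is relatively compact in $X$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $j\colon U\cap X\to X$ be the inclusion, and let $\cE$ be the complex of sheaves of smooth forms on $U\cap X$. Our map is obtained by applying $\Gamma_c(X,\cdot)$ to $j_!\cE\to j_*\cE$. Both are complexes of fine sheaves, so it suffices to compare cohomology on stalks. That is, we must show that $H^\bullet(B\cap U,\cL)=0$ for a small ball $B$ about a point $p\in X\setminus U$.

Let $F\neq E$ be the flat of hyperplanes through $p$. Then $B\cap U$ is homotopy equivalent to the complement of these hyperplanes in an affine chart centered at $p$. Let $G$ be a connected component of $F$. Choose linear coordinates so that the equations in $G$ and those in $F\setminus G$ involve disjoint sets of variables. Scaling the variables of $G$ splits off a factor $\C^\times$ from the complement. The monodromy along this factor is $b_G^2\neq1$, so the cohomology vanishes by the K\"unneth formula.
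\end{proof}

\section{Proof of the de Rham formula}
\subsection{Cauchy's formula}
The following identity holds for all exponents.

\begin{proposition}[cf.\ \cite{BBM}]\label{prop:cauchy}
Let $\phi$ and $\eta$ be compactly supported $d$-forms on $U$ with $\nabla\phi=0$ and $\nabla^\vee\eta=0$. Then
\[
(2\pi i)^d\int_U\phi\wedge\eta=\sum_{|I|=d}a^I\int_U\phi\wedge\bt_I\,\int_U\bt_I\wedge\eta.
\]
\end{proposition}

\begin{proof}
Work in the chart $f_0=1$, so that $U\subset\C^d$ and $\bt_e=\dd f_e/f_e$. For $(z,w)\in U\times U$ put $u=z-w$, and define constants $\ell_{ej}$ by $f_e(z)-f_e(w)=\sum_j\ell_{ej}u_j$. Set
\[
\mu_j=\sum_e a_e\ell_{ej}\,\frac{\dd f_e(w)}{f_e(z)f_e(w)},\qquad \kappa_j=\dd u_j\wedge\mu_j,\qquad
\beta_k=\kappa_1\wedge\cdots\wedge\kappa_k\wedge\phi(z)\wedge\eta(w).
\]
Each $\beta_k$ has compact support in $U\times U$, and we extend it by zero to $\C^{2d}$. Modulo $\dd u_1,\dots,\dd u_d$ we have $\dd f_e(z)\equiv\dd f_e(w)$, and therefore
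\begin{equation}\label{eq:cong}
\dd\mu_j\equiv0,\qquad \dd\beta_0=\bigl(\omega(w)-\omega(z)\bigr)\wedge\beta_0\equiv\sum_ju_j\,\mu_j\wedge\beta_0.
\end{equation}

Let $Y_k=\{u_{k+1}=\cdots=u_d=0\}$, so that $Y_0$ is the diagonal and $Y_d=\C^{2d}$. We claim that
\[
\dd u_k\wedge\dd\beta_{k-1}=u_k\,\beta_k\qquad\text{on }Y_k.
\]
Indeed, every term on the left is divisible by $\dd u_1\wedge\cdots\wedge\dd u_k$, and the other $\dd u_j$ vanish on $Y_k$. So we may substitute \eqref{eq:cong}. In the sum over $j$, the terms with $j<k$ vanish because $\mu_j\wedge\mu_j=0$, and those with $j>k$ because $u_j=0$. The term $j=k$ is $u_k\beta_k$.

Use the usual complex orientations for the moment. The Cauchy--Pompeiu formula in the variable $u_k$, that is, Stokes' theorem on $\{|u_k|\geq\varepsilon\}$ with $\varepsilon\to0$, gives
\[
\int_{Y_k}\beta_k=\int_{Y_k}\frac{\dd u_k}{u_k}\wedge\dd\beta_{k-1}=2\pi i\int_{Y_{k-1}}\beta_{k-1}.
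\]
Hence $\int_{Y_d}\beta_d=(2\pi i)^d\int_U\phi\wedge\eta$. On the other hand, $\sum_j\kappa_j=\sum_ea_e\,\bt_e(z)\wedge\bt_e(w)$. Taking $d$-th powers and dividing by $d!$, we get
\[
\beta_d=(-1)^{d(d-1)/2}\sum_{|I|=d}a^I\,(\phi\wedge\bt_I)(z)\wedge(\bt_I\wedge\eta)(w).
\]
Integrating proves the formula with an extra sign $(-1)^{d(d-1)/2}$. Returning to our orientation multiplies each of the three integrals over $U$ by this sign, and so removes it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Let $\Pi\colon A\to\bar A$ be the projection $y\mapsto y-\theta_0\wedge\partial y$. It is the algebra homomorphism sending $\theta_e$ to $\bt_e$, and it fixes $\omega$. Let $\phi$ be a compactly supported form representing $\reg(x)$, and define $\lambda\in(A^d)^*$ by
\[
\lambda(y)=\frac1{(2\pi i)^d}\int_U\phi\wedge\Pi y.
\]
Put $x'=S\lambda$, so that $\lambda=C(x',\cdot)$.

For $\xi\in A^{d-1}$, the form $\Pi(\omega\wedge\xi)=-\nabla^\vee\Pi\xi$ is exact, so $\lambda(\omega\wedge\xi)=0$ by Stokes' theorem. By \eqref{eq:adjoint} and nondegeneracy, $\partial x'=0$. Thus
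\[
x'=\Pi x'=\frac1{(2\pi i)^d}\sum_{|I|=d}a^I\Bigl(\int_U\phi\wedge\bt_I\Bigr)\bt_I.
\]
Proposition~\ref{prop:cauchy} now says that $x'$ and $\phi$ have the same pairing with every class in $H^d_c(U,\nabla^\vee)$. Therefore $x'$ is cohomologous to $\phi$, and hence to $x$. By \eqref{eq:ESV}, we have $x'=x+\omega\wedge\xi$ for some $\xi\in\bar A^{d-1}$. For $y\in\bar A^d$ we conclude that
\[
\ip{x,y}^\nabla=\lambda(y)=C(x,y)+C(\xi,\partial y)=C(x,y).
\]
Proposition~\ref{prop:S} identifies this with the value of \eqref{eq:dR} at $\ba$. \qed

\begin{remark}\label{rem:ESV}
The same tools prove \eqref{eq:ESV}. By Lemma~\ref{lem:reg} and Proposition~\ref{prop:cauchy}, every class in $H^d(U,\nabla)$ has a representative in $\bar A^d$. It remains to compare dimensions. The group $H^k(U,\nabla)$ vanishes for $k>d$ because $U$ is affine, and then for $k<d$ by Lemma~\ref{lem:reg} and duality. The complex $(A,\partial)$ is exact, with contracting homotopy $\theta_0\wedge$. By \eqref{eq:adjoint}, the complex $(A,\omega\wedge)$ is exact in degrees below $d$, and hence so is its retract $(\bar A,\omega\wedge)$. Since $\bar A\cong H^\bullet(U,\C)$ \cite[Chapter 5]{OT}, both sides of \eqref{eq:ESV} have dimension $|\chi(U)|$.
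\end{remark}

\section{Proof of the Betti formula}
Fix a tope $P$. Choose a real linear form $f_\star$ which is positive on $\overline P\setminus\{0\}$ and is not proportional to any $f_e$. We work in the chart $X=\{f_\star=1\}$. Identify $X$ with $\C^d$ by real affine coordinates, compatibly with the orientations of the topes. The chambers of the affine arrangement in $\R^d$ are the nonempty sets $Q\cap X$, and we denote them again by $Q$. By the choice of chart, $P$ is a bounded polytope.

For each chamber $R$, the tube $R+i\R^d$ is contained in $U$, because the real parts of the $f_e$ do not vanish on it. We continue $\varphi_R$ analytically to this tube. For $s\in R$, we orient the fiber $s+i\R^d$ by $\dd t_1\cdots\dd t_d$.

\subsection{Rotation}
The following identity also holds for all exponents.

\begin{proposition}\label{prop:rotate}
Let $\phi$ be a $\nabla$-closed $d$-form with compact support in $U\cap X$. For each chamber $R$ and each $s\in R$,
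\[
\int_{s+i\R^d}\varphi_R\,\phi=\sum_Q b_{\sep(R,Q)}\int_Q\varphi_Q\,\phi,
\]
where $Q$ runs over the chambers in $\R^d$.
\end{proposition}

\begin{proof}
Consider the proper map
\[
h\colon[0,\pi/2]\times\R^d\to X,\qquad h(\alpha,t)=s+e^{i\alpha}t.
\]
Each ratio $f_e(h)/f_e(s)$ has the form $1+e^{i\alpha}m$ with $m$ real. Its real part is positive if $m\geq0$, and its imaginary part is nonpositive if $m<0$. So it never lies on the positive imaginary axis. Using the logarithm with argument in $(-3\pi/2,\pi/2)$, define a smooth function on $h^{-1}(U)$ by
\[
\Phi=\varphi_R(s)\exp\Bigl(\sum_ea_e\log\frac{f_e(h)}{f_e(s)}\Bigr).
\]
Since $\dd\Phi=\Phi\,h^*\omega$, the form $\Phi\,h^*\phi$ is closed. It has compact support in $h^{-1}(U)$, so it extends by zero. By Stokes' theorem, its integrals over $\alpha=\pi/2$ and $\alpha=0$ agree.

At $\alpha=\pi/2$ we have $\Phi=\varphi_R$. At $\alpha=0$, on the chamber $Q$, the ratio $f_e(h)/f_e(s)$ has argument $-\pi$ for $e\in\sep(R,Q)$ and argument $0$ otherwise. Hence $\Phi=b_{\sep(R,Q)}\varphi_Q$ there.
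\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
The Poincar\'e dual of $[P\otimes\varphi_P^{-1}]$ is $\varphi_P^{-1}$ times a Thom form of the tube $P+i\R^d$; see \cite[Section 6]{BT}. A fiber of this tube has intersection number $(s+i\R^d)\cdot P=(-1)^d$. Accordingly, let $\rho$ be a $d$-form on $\R^d$, supported in the unit ball, with integral $(-1)^d$. On the tube, put
\[
\tau=\varphi_P^{-1}\,g^*\rho,\qquad\text{where}\quad g(s+it)=\frac{t}{\prod_e|f_e(s)|}.
\]
The denominator vanishes on the boundary of $P$, so the support of $\tau$ is closed in $U$. It is also bounded in $X$. Extended by zero, $\tau$ represents the Poincar\'e dual.

By Lemma~\ref{lem:reg}, we can write $\tau=\phi+\nabla\psi$, where $\phi$ has compact support in $U\cap X$ and $\psi$ has bounded support. Both extend by zero to $U$, so $\phi$ is dual to $\reg[P\otimes\varphi_P^{-1}]$. Put $c(Q)=\int_{Q\cap X}\varphi_Q\,\phi$, which is zero if the tope $Q$ misses $X$. The projective chamber of $Q$ meets $X$ in the two pieces $Q\cap X$ and $(-Q)\cap X$. Taking orientations into account, we have
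\begin{equation}\label{eq:c}
\ip{Q,P}_{\cL}=c(Q)+(-1)^rc(-Q).
\end{equation}

Let $s$ lie in a chamber $R$. The fiber $s+i\R^d$ is closed in $X$ and contained in $U$, so the restriction of $\psi$ to it has compact support. Proposition~\ref{prop:rotate} and Stokes' theorem give
\begin{equation}\label{eq:system}
\sum_Qb_{\sep(R,Q)}\,c(Q)=\int_{s+i\R^d}\varphi_R\,\phi=\int_{s+i\R^d}\varphi_R\,\tau=(-1)^d\delta_{P,R}.
\end{equation}

To solve this system, adjoin $f_\star$ to the arrangement in $\R^r$, with weight $b_\star=0$. Let $V^\star$ be the resulting Varchenko matrix. The chambers in $\R^d$ are the new topes on which $f_\star$ is positive, and we extend $c$ by zero to the others. Since $b_\star=0$, the matrix $V^\star$ is block diagonal according to the sign of $f_\star$. So \eqref{eq:system} says that $V^\star c=(-1)^d[P]$.

A connected flat $G$ of the new arrangement either contains $\star$, in which case $b_G=0$, or is a connected flat $G\neq E$ of the old one. Thus $b_G^2\neq1$ in all cases, and $V^\star$ is invertible by Proposition~\ref{prop:V}(1). The hyperplane $f_\star=0$ meets $\overline P$ only at the origin, so adjoining it changes neither $\Delta(P)$ nor the vector $K_P$. By Proposition~\ref{prop:V}(2), $K_P$ is regular at $\bb$ and $V^\star K_P=(-1)^d[P]$. Hence $c=K_P$.

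Comparing \eqref{eq:c} with \eqref{eq:B} and using Corollary~\ref{cor:sym}, we obtain $\ip{Q,P}_{\cL}=\ip{P,Q}_B=\ip{Q,P}_B$. \qed

\end{document}
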